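\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Bennequin surfaces and the index of the Seifert graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murasugi and Przytycki proved that a link with a diagram $D$ is the closure of a braid on $s(D)-\ind(D)$ strings, where $s(D)$ is the number of Seifert circles and $\ind(D)$ is the index of the Seifert graph. Their construction raises the genus of the spanning surface. We prove that the same number of strings can be reached without changing the surface: the projection surface of $D$ is isotopic to a braided surface with $s(D)-\ind(D)$ discs. For homogeneous diagrams we determine exactly which sets of crossings can be absorbed into the discs. Hence the Murasugi--Przytycki inequality holds for the Bennequin surfaces of all homogeneous links, where Stoimenow had obtained it with a restricted index. The existence of a minimal string Bennequin surface for every alternating link becomes a consequence of the Murasugi--Przytycki conjecture on the braid index, which we do not prove.
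\end{abstract}

\section{Introduction}\label{introS}

Links, diagrams and surfaces in this paper are oriented, diagrams are connected, and isotopies take place in $S^3$. Let $D$ be a diagram of a link $L$, with $s(D)$ Seifert circles and $c(D)$ crossings. Seifert's algorithm fills each circle with a disc, inner circles being placed higher, and joins the discs by a half-twisted band at each crossing. The result is the \emph{projection surface} $F$ of $D$. The \emph{Seifert graph} $G$ has a vertex for each disc and an edge for each band, and it is bipartite. Each edge carries the sign of its crossing. The \emph{crossing arc} of an edge is the cocore of its band, that is, the arc along which the band can be cut.

A set $S$ of edges of $G$ is \emph{independent} if every cycle has fewer than half of its edges in $S$. Two parallel edges count as a cycle. The \emph{index} $\ind(D)$ is the largest size of an independent set. This is the cycle index of Murasugi and Przytycki \cite{MP}; Traczyk \cite{Tr} proved that for bipartite graphs it equals their recursively defined index. Yamada \cite{Ya} showed that the braid index $b(L)$ is at most $s(D)$, and Murasugi and Przytycki improved this to
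\begin{equation}\label{MPineq}
b(L)\leq s(D)-\ind(D).
\end{equation}
They conjectured that equality holds for alternating diagrams.

A closed braid also comes with spanning surfaces. For $1\leq i<j\leq n$ consider the band generator
$$
a_{i,j}=a_{j,i}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}.
$$
A word $\beta$ in the letters $a_{i,j}^{\pm1}$ defines a \emph{braided surface} $\Sigma(\beta)$, bounded by the closure of $\beta$ \cite{Be,R1}. It consists of $n$ parallel discs, pierced by the braid axis, and one half-twisted band for each letter. A braided surface of maximal Euler characteristic among the Seifert surfaces of $L$ is a \emph{Bennequin surface} \cite{BM}. Let $b_B(L)$ be the least number of discs of a Bennequin surface for $L$, so that $b(L)\leq b_B(L)$. When the two numbers agree, $L$ is said to have a \emph{minimal string Bennequin surface}. Bennequin \cite{Be} proved that this is the case for closed $3$-braids. Hirasawa and Stoimenow \cite{HS} found knots of braid index four for which it is not.

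The proof of (\ref{MPineq}) gives no bound for $b_B(L)$. It removes Seifert circles by rerouting strands over other parts of the diagram, and the new crossings raise the genus. Stoimenow modified the index so as to count only reductions that can be followed by a braided surface. In this way he obtained minimal string Bennequin surfaces for alternating knots of genus at most four or with at most 18 crossings \cite{S1}, and for fibred alternating links and pure alternating pretzel links \cite{S2}. This leaves the question of whether (\ref{MPineq}), with the full index, holds for Bennequin surfaces. Our main result answers it:

\medskip
\noindent{\bf Theorem \ref{mainT}.} {\it Let $D$ be a diagram and $S$ an independent set of edges of its Seifert graph. Then the projection surface of $D$ is isotopic to a braided surface with $s(D)-|S|$ discs. The isotopy takes the crossing arcs of the edges outside $S$ to the cocores of the bands, and each band has the sign of the corresponding crossing.}
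\medskip

A diagram is \emph{homogeneous} if the edges of each block of $G$ have the same sign, a block being a maximal connected subgraph with no cut vertex of its own. Alternating and positive diagrams are homogeneous. For these diagrams the projection surface has maximal Euler characteristic \cite{Cr,Ma}, and we obtain:

\medskip
\noindent{\bf Corollary \ref{mainC}.} {\it If $L$ has a homogeneous diagram $D$, then $b_B(L)\leq s(D)-\ind(D)$.}
\medskip

Thus every homogeneous link for which (\ref{MPineq}) is an equality has a minimal string Bennequin surface. We prove no new lower bound for the braid index. For alternating links in general, the existence of such a surface therefore remains conditional on the Murasugi--Przytycki conjecture.

Our argument does not reroute strands. We record a braided position of a surface by the arcs that become cocores, and follow these arcs through some operations on the surface. This is done in Section~\ref{arcsS}, with Rudolph's calculus of braided surfaces \cite{R1,R2}. The corresponding reductions of the Seifert graph are those that Feller, Lewark and Lobb \cite{FLL} used to characterize quasipositive projection surfaces. What we add is that they preserve the exact count of discs, for arbitrary signs. In Section~\ref{graphS} we show that one of the reductions is always available, by an extremal path argument modelled on Seb\H{o}'s proof of Seymour's theorem on $T$-joins \cite{Se}. Section~\ref{mainS} contains the proof of the main theorem. In Section~\ref{homS} we prove its converse for homogeneous diagrams and draw the consequences for Bennequin surfaces.

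\section{Arcs in a braided surface}\label{arcsS}

Braided surfaces are allowed to be disconnected. We use the following standard isotopies (see \cite{R1,R2}).
\begin{enumerate}
\item The letters of the word can be permuted cyclically.
\item The discs can be permuted cyclically, by moving the top disc along the axis through infinity.
\item For $x\neq i,i+1$ and $\eta=\pm1$, the relations
\begin{equation}\label{slide}
a_{x,i}^{\eta}\,\sigma_i=\sigma_i\,a_{x,i+1}^{\eta},\qquad
\sigma_i^{-1}\,a_{x,i}^{\eta}=a_{x,i+1}^{\eta}\,\sigma_i^{-1}
\end{equation}
are realized by sliding one foot of a band along the boundary of the surface, from disc $i$ to disc $i+1$, over the band $\sigma_i^{\pm1}$.
\item A disc that meets only one band can be retracted, together with that band.
\end{enumerate}

Let $F\subset S^3$ be a compact oriented surface, and let $\Lambda$ be a finite set of disjoint, properly embedded arcs in $F$, each labelled with a sign. We call $\Lambda$ a \emph{braiding system} if some isotopy takes $F$ to a braided surface $\Sigma(\beta)$ and $\Lambda$ to the set of cocores of its bands, in such a way that the label of each arc is the exponent of the corresponding letter. The number of discs is then
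\begin{equation}\label{count}
\chi(F)+|\Lambda|.
\end{equation}

\begin{lemma}\label{addL}
Let $\Lambda$ be a braiding system for $F$ and let $\gamma$ be a properly embedded arc disjoint from $\Lambda$. Then $\Lambda\cup\{\gamma\}$ is a braiding system for $F$, whichever sign is given to $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $F=\Sigma(\beta)$ and that $\Lambda$ consists of the cocores. The arc $\gamma$ lies in one component $\Delta$ of $F$ cut along $\Lambda$. This component is a disc, made of some disc $i$ of the braided surface and the adjacent half bands. The ends of $\gamma$ lie in gaps between consecutive feet of bands on disc $i$. After a cyclic permutation we can write $\beta=XY$, where these gaps occur just before $X$ and just before $Y$. If both ends lie in the same gap, we take $X$ empty. So $\gamma$ separates the feet that belong to $X$ from those that belong to $Y$.

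Add one string. Let $X_0$ be the word obtained from $X$ by raising all indices greater than $i$ by one. Let $X_1$ and $Y_1$ be obtained from $X$ and $Y$ by raising all indices greater than or equal to $i$ by one. The slides (\ref{slide}) give isotopies
$$
\Sigma(X_0\,\sigma_i\,Y_1)\simeq\Sigma(\sigma_i\,X_1Y_1),\qquad
\Sigma(\sigma_i^{-1}X_0Y_1)\simeq\Sigma(X_1\,\sigma_i^{-1}\,Y_1).
$$
In both surfaces on the right of the sign $\simeq$, disc $i$ meets only the new band $\sigma_i^{\pm1}$. Retracting it gives $\Sigma(\beta)$.

During these isotopies the feet of the old bands move along the boundary of the disc formed by discs $i$, $i+1$ and the new band, and they keep their cyclic order. Hence the old cocores go to $\Lambda$, and the cocore of the new band goes to an arc in $\Delta$ with ends in the same gaps as $\gamma$. Since $\Delta$ is a disc, this arc is isotopic to $\gamma$. The two words provide the two signs.
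\end{proof}

Next we modify a surface near one of its arcs. Let $u$ be a word in $\sigma^{\pm1}$, possibly empty, drawn as a diagram of two strings in the equatorial disc of a ball $B$. Let $H(u)\subset B$ be the surface made of the two flat regions to the left and right of the strings, joined by a half-twisted band for each letter. Its intersection with $\partial B$ does not depend on $u$. For $\epsilon=\pm1$, the surface $H(\sigma^\epsilon)$ is an unknotted strip, and $B$ is a regular neighbourhood of its cocore.

\begin{lemma}\label{replaceL}
Let $\Lambda$ be a braiding system for $F$ and let $\gamma\in\Lambda$ have sign $\epsilon$. Suppose that a ball, disjoint from the other arcs, is identified with $B$ preserving the orientation of $S^3$, so that it meets $F$ in $H(\sigma^\epsilon)$ with cocore $\gamma$. Let $F'$ be obtained by replacing $H(\sigma^\epsilon)$ with $H(u)$. Then $\Lambda\setminus\{\gamma\}$, together with the signed cocores of $H(u)$, is a braiding system for $F'$.
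\end{lemma}

\begin{proof}
Again let $F=\Sigma(\beta)$, and let $a_{i,j}^\epsilon$ be the letter that corresponds to $\gamma$. A neighbourhood of this band gives a second identification with $(B,H(\sigma^\epsilon))$. For that identification the lemma is clear: the replacement substitutes $u(a_{i,j})$ for the letter.

By the uniqueness of regular neighbourhoods, the two identifications differ by an isotopy preserving $F$ and $\Lambda$, and by a symmetry of the strip. The symmetry may exchange the two ends of $\gamma$, the two sides of $\gamma$, or both. These three possibilities are realized by the rotations of $B$ through $\pi$ about the coordinate axes. Each rotation takes $H(u)$ to $H(u)$ or to $H(\bar u)$, where $\bar u$ is $u$ read backwards. So $F'$ is isotopic to the braided surface in which the letter is replaced by $u(a_{i,j})$ or $\bar u(a_{i,j})$, and cocores go to cocores.
\end{proof}

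The last operation is the Murasugi sum. Recall that $F=F_1\cup F_2$ is a Murasugi sum along a $2m$-gon $\Pi=F_1\cap F_2$ if $F_1$ and $F_2$ lie on opposite sides of a sphere, each meeting it in $\Pi$, and the sides of $\Pi$ lie alternately on $\partial F_1$ and $\partial F_2$. The case $m=1$ is the boundary connected sum. The next lemma is Rudolph's braided form of this operation \cite{R2}, in the case where no discs have to be added.

\begin{lemma}\label{sumL}
Let $F$ be a Murasugi sum of $F_1$ and $F_2$ along $\Pi$. If $\Lambda_1$ and $\Lambda_2$ are braiding systems for $F_1$ and $F_2$, both disjoint from $\Pi$, then $\Lambda_1\cup\Lambda_2$ is a braiding system for $F$.
\end{lemma}

\begin{proof}
Say that $F_2$ lies on the positive side of $\Pi$. The sum is then determined, up to isotopy, by the isotopy classes of the two surfaces with the labelled polygon $\Pi$ marked on each. Indeed, it is formed by shrinking $F_2$ into a thin ball on the positive side of $\Pi\subset F_1$.

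The polygon lies in one component of $F_1$ cut along $\Lambda_1$. After a cyclic permutation of the discs, we may assume that $F_1=\Sigma(\beta_1)$ and that $\Pi$ lies in its top disc, say disc $n$. The $m$ sides of $\Pi$ on $\partial F_1$ lie in gaps between feet of bands, and they divide the cyclic word as $\beta_1=X_1\cdots X_m$. Some factors may be empty. In the same way we put $\Pi$ in the bottom disc of $F_2=\Sigma(\beta_2)$ and write $\beta_2=Y_1\cdots Y_m$. We number the factors so that they are met in the order $X_1,Y_1,\dots,X_m,Y_m$ around $\partial\Pi$.

Raise the indices of $\beta_2$ by $n-1$ and consider
$$
\beta=X_1Y_1\cdots X_mY_m.
$$
The plane of disc $n$ exhibits $\Sigma(\beta)$ as the Murasugi sum of $\Sigma(\beta_1)$ and $\Sigma(\beta_2)$ along the same labelled polygon. Hence $\Sigma(\beta)$ is isotopic to $F$, with cocores $\Lambda_1\cup\Lambda_2$.
\end{proof}

\section{A reduction for each block}\label{graphS}

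Let $S$ be a set of edges of a bipartite graph. Give \emph{weight} $-1$ to the edges in $S$ and weight $+1$ to all others, and write $w(P)$ for the total weight of a path or cycle $P$. These weights are unrelated to the signs of the crossings. Cycles have even length, so $S$ is independent if and only if
\begin{equation}\label{positive}
w(C)\geq2\quad\text{for every cycle } C.
\end{equation}
Paths have no repeated vertices, and a single vertex is a path of weight zero.

\begin{lemma}\label{graphL}
Let $G\subset S^2$ be a connected bipartite graph with at least two edges and no cut vertex, and let $S$ be independent. Then one of the following holds:
\begin{enumerate}
\item[(a)] Some vertex has degree two, and exactly one of its edges is in $S$.
\item[(b)] Some face is bounded by two edges, neither of them in $S$.
\item[(c)] Some face has on its boundary two distinct vertices $x,y$ of the same class of the bipartition, such that every path from $x$ to $y$ has weight at least two.
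\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex has degree at least two, and every face is bounded by a cycle. If $S$ is empty, a face of length two gives (b) and a longer face gives (c).

Suppose that $S$ is not empty. Among all the paths of minimum weight choose one, $P$, with as many edges as possible. Let $v$ be its last vertex. For a vertex $z$ of $P$, denote by $P_z$ the final segment from $z$ to $v$. Removing $P_z$ from $P$ cannot lower the weight, so
\begin{equation}\label{segment}
w(P_z)\leq0.
\end{equation}
Since $w(P)\leq-1$, the path has a last edge $e$, and $e\in S$ by (\ref{segment}).

\smallskip
\noindent{\it Step 1. If $f=vx$ is an edge other than $e$, then $x\notin P$ and $f\notin S$.} If $x$ were on $P$, then $P_x\cup f$ would be a cycle of weight at most one, against (\ref{positive}). So $P\cup f$ is a path, and $f\notin S$ because $w(P)$ is minimum.

\smallskip
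\noindent{\it Step 2. No edge at such a vertex $x$ is in $S$.} Suppose that $h=xz$ is in $S$. By Step~1, $z\neq v$. If $z$ is on $P$, then $P_z\cup f\cup h$ is a cycle of weight at most zero. Otherwise $P\cup f\cup h$ is a path with the same weight as $P$ and more edges. Both are impossible.

\smallskip
\noindent{\it Step 3. If $f=vx$ and $g=vy$ are edges other than $e$, with $x\neq y$, then every path $Q$ from $x$ to $y$ has weight at least two.} The weight of $Q$ is even, so assume that $w(Q)\leq0$. There are three cases.
\begin{enumerate}
\item $Q$ passes through $v$. The part of $Q$ between $x$ and $v$ is either $f$ or forms a cycle with $f$, so its weight is at least one. The same holds for the part between $v$ and $y$. Hence $w(Q)\geq2$.
\item $Q$ misses $v$ but meets $P$. Then $C=Q\cup f\cup g$ is a cycle of weight at most two. Let $z$ be the last vertex of $P$ that lies on $Q$. Each of the two arcs of $C$ between $z$ and $v$ forms a cycle with $P_z$. By (\ref{positive}) and (\ref{segment}) each arc has weight at least two, so $w(C)\geq4$.
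\item $Q$ is disjoint from $P$. By Step~2, the edge of $Q$ at $y$ has weight $+1$. Removing it leaves a path $Q'$ with $w(Q')\leq-1$. Then $P\cup f\cup Q'$ is a path of weight at most $w(P)$, with more edges than $P$.
\end{enumerate}
Each case gives a contradiction.

\smallskip
If $v$ has degree two, then (a) holds by Step~1. Otherwise there are two edges $f=vx$ and $g=vy$, different from $e$, that are consecutive around $v$. They lie on the boundary of a common face, and neither is in $S$. If $x=y$, the cycle that bounds this face is $f\cup g$, and (b) holds. If $x\neq y$, then (c) holds by Step~3.
\end{proof}

\section{Braiding the projection surface}\label{mainS}

Let $G\subset S^2$ be a connected bipartite graph with signed edges. Define a surface $F(G)$ by taking a disc in $S^2$ around each vertex and a half-twisted band, of the given sign, along each edge. The discs of one class of the bipartition face up and those of the other class face down. For a set $S$ of edges, let $\Lambda(G,S)$ be the set of crossing arcs of the edges outside $S$, labelled with the signs of these edges.

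\begin{proposition}\label{planeP}
If $S$ is independent, then $\Lambda(G,S)$ is a braiding system for $F(G)$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices plus the number of edges. If $G$ has at most one edge, then $F(G)$ is a disc. The empty set is a braiding system for it, and so is a single arc, by Lemma~\ref{addL}.

Suppose that $G$ has a cut vertex $v$. Write $G$ as a union of two connected subgraphs $G_1$ and $G_2$, each with at least one edge, that meet only in $v$, with the edges of $G_1$ consecutive around $v$. Then $F(G)$ is a boundary connected sum of $F(G_1)$ and $F(G_2)$, performed in the disc of $v$. The restrictions of $S$ are independent, so the result follows by induction and Lemma~\ref{sumL}.

Otherwise Lemma~\ref{graphL} applies, and we go through its three cases.

\smallskip
(a) Let $v$ have degree two, with edges $e=vx\in S$ and $f=vy\notin S$. By (\ref{positive}) we have $x\neq y$. Contract $e$ and $f$ to obtain a plane bipartite graph $G'$, and put $S'=S\setminus\{e\}$. A cycle of $G'$ is a cycle of $G$, or becomes one when $e$ and $f$ are added. Since $w(e)+w(f)=0$, the set $S'$ is independent. By induction $\Lambda(G',S')$ is a braiding system for $F(G')$.

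Let $\epsilon$ be the sign of $e$, and let $G_0$ be the graph $G$ with the sign of $f$ set equal to $-\epsilon$. In $F(G_0)$ the half twists at $e$ and $f$ cancel. So $F(G_0)$ is isotopic to $F(G')$, by an isotopy that respects the crossing arcs of all the other edges. By Lemma~\ref{addL} we may add the crossing arc of $f$ with sign $-\epsilon$, and $\Lambda(G_0,S)$ is a braiding system for $F(G_0)$. If $G=G_0$ we are done. If not, we change the sign of $f$ by Lemma~\ref{replaceL}, replacing $H(\sigma^{-\epsilon})$ with $H(\sigma^{\epsilon})$.

\smallskip
(b) Let $f,g\notin S$ bound a face, and let $\epsilon,\eta$ be their signs. The set $S$ is independent in the connected graph $G'=G\setminus g$, so $\Lambda(G',S)$ is a braiding system for $F(G')$. It contains the crossing arc of $f$. The surface $F(G)$ is obtained by replacing $H(\sigma^\epsilon)$ with $H(\sigma^\epsilon\sigma^\eta)$ in a ball around $f$, and Lemma~\ref{replaceL} gives the result.

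\smallskip
(c) Identify $x$ and $y$ across their common face. This gives a plane bipartite graph $G'$ with the same edges and one vertex fewer. A cycle of $G'$ is a cycle of $G$ or a path of $G$ from $x$ to $y$, so $S$ is independent in $G'$. By induction $\Lambda(G',S)$ is a braiding system for $F(G')$. Now $F(G)$ is obtained by cutting $F(G')$ along an arc $\gamma$ in the disc of the new vertex. We add $\gamma$ to the system by Lemma~\ref{addL}, and then cut along it by Lemma~\ref{replaceL}, with $u$ the empty word.
\end{proof}

\begin{theorem}\label{mainT}
Let $D$ be a diagram and $S$ an independent set of edges of its Seifert graph. Then the projection surface of $D$ is isotopic to a braided surface with $s(D)-|S|$ discs. The isotopy takes the crossing arcs of the edges outside $S$ to the cocores of the bands, and each band has the sign of the corresponding crossing.
\end{theorem}

\begin{proof}
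We show that the signed crossing arcs of the edges outside $S$ form a braiding system for the projection surface $F$. The proof is by induction on the number of Seifert circles that have crossings on both sides.

Suppose that there is no such circle. Since $D$ is connected, either no Seifert circle contains another, or one circle contains all the others and these are not nested. In the second case the disc of the outer circle lies below the rest of $F$, and we push it down through infinity onto the exterior of its circle. In both cases $F$ is isotopic to $F(G)$ for an embedding of the Seifert graph in $S^2$, and Proposition~\ref{planeP} applies.

Suppose now that a circle $C$ has crossings on both sides. Let $D_1$ and $D_2$ be the diagrams formed by $C$ together with the part of $D$ outside $C$ and inside $C$, respectively. The discs and bands inside $C$ lie in a ball above the disc of $C$. Hence $F$ is a Murasugi sum of the projection surfaces of $D_1$ and $D_2$, along a polygon in that disc (compare \cite{Cr} and \cite[Section~2]{Ma}). The polygon misses all crossing arcs. The restrictions of $S$ to the two Seifert graphs are independent, and each $D_i$ has fewer circles with crossings on both sides. We conclude by induction and Lemma~\ref{sumL}.

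By (\ref{count}), the number of discs is $(s(D)-c(D))+(c(D)-|S|)=s(D)-|S|$.
\end{proof}

\begin{example}
Let $G$ be a cycle with four positive edges, and let $S$ consist of one of them. Reduction (a) leads to a cycle with two edges, whose surface is the Hopf band $\Sigma(a_{1,2}\,a_{1,2})$. The arc to be added separates the two feet on disc $1$. Lemma~\ref{addL}, with $X=Y=a_{1,2}$ and the negative sign, presents the same Hopf band as $\Sigma(a_{1,2}^{-1}\,a_{1,3}\,a_{2,3})$. Changing the sign of the new band gives
$$
F(G)\simeq\Sigma(a_{1,2}\,a_{1,3}\,a_{2,3}),
$$
an annulus with two full twists on three discs.
\end{example}

\begin{remark}
If the negative edges form an independent set, we may take them as $S$. All the bands are then positive, and we recover the theorem of Feller, Lewark and Lobb that such a projection surface is quasipositive \cite[Theorem~B]{FLL}; see also the test for strong quasipositivity in \cite{S2}. At the other extreme, $S=\emptyset$ gives the known refinement of Yamada's theorem in which the projection surface is preserved, which goes back to Hirasawa (see \cite{S1}).
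\end{remark}

\section{Bennequin surfaces of homogeneous links}\label{homS}

For homogeneous diagrams the hypothesis of Theorem~\ref{mainT} cannot be weakened.

\begin{theorem}\label{converseT}
Let $D$ be a homogeneous diagram and $S$ a set of edges of its Seifert graph. The signed crossing arcs of the edges outside $S$ form a braiding system for the projection surface if and only if $S$ is independent.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{mainT}. For the other, suppose that the arcs form a braiding system, and let $C$ be a cycle of length $2k$. Cut the surface along the crossing arcs of all the edges outside $C$, first adding to the system those that belong to $S$. By Lemmas~\ref{addL} and~\ref{replaceL}, the arcs of the edges of $C\setminus S$ form a braiding system for the resulting surface.

Let $A$ be the component that contains $C$. It is itself a braided surface, with $2k-|S\cap C|$ bands. As $A$ is an annulus, it has the same number of discs. The cycle $C$ lies in one block, so its edges have the same sign, and $A$ is an unknotted annulus with $k$ full twists. Its boundary is the $(2,2k)$ torus link, or its mirror image, with oppositely oriented strands. This link has braid index $k+1$ \cite{Mu}. Hence $2k-|S\cap C|\geq k+1$, that is, $|S\cap C|<k$.
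\end{proof}

Cromwell \cite{Cr} proved that, for a homogeneous diagram with projection surface $F$, the Conway polynomial of the link is nonzero and has degree $1-\chi(F)$. Manch\'on \cite{Ma} derived this from the fact that the Seifert matrix of $F$ is block triangular, with one nonsingular diagonal box for each block of the Seifert graph. It follows that $F$ has maximal Euler characteristic. Applying Theorem~\ref{mainT} to a largest independent set, we get:

\begin{corollary}\label{mainC}
If $L$ has a homogeneous diagram $D$, then $b_B(L)\leq s(D)-\ind(D)$.
\end{corollary}

The same conclusion holds for any diagram whose projection surface has maximal Euler characteristic.

Ohyama \cite{Oh} obtained his inequality between crossing number and braid index by proving that $c(D)\geq2(s(D)-\ind(D)-1)$. So his bound also passes to Bennequin surfaces:

\begin{corollary}
A link with a homogeneous diagram of $c$ crossings bounds a Bennequin surface with at most $c/2+1$ discs.
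\end{corollary}

\begin{corollary}\label{minimalC}
Let $D$ be a homogeneous diagram of $L$ with $b(L)=s(D)-\ind(D)$. Then the projection surface of $D$ is isotopic to a minimal string Bennequin surface. Moreover, the least length of a word in band generators with closure $L$, on any number of strings, is $c(D)-\ind(D)$, and it is attained on $b(L)$ strings.
\end{corollary}

\begin{proof}
Theorem~\ref{mainT} gives a Bennequin surface with $b(L)$ discs and $c(D)-\ind(D)$ bands. If a word $\beta$ on $n$ strings has closure $L$, its length is
$$
n-\chi(\Sigma(\beta))\;\geq\; b(L)-\chi(F)\;=\;c(D)-\ind(D).\qedhere
$$
\end{proof}

The hypothesis of Corollary~\ref{minimalC} holds whenever the Morton--Franks--Williams lower bound for the braid index \cite{Mo,FW} equals $s(D)-\ind(D)$. Matching this bound with the Murasugi--Przytycki reductions is the way in which braid indices of alternating links are computed in \cite{MP,S1} and, for alternating Montesinos links, in \cite{DEHL}. Every such computation now yields a minimal string Bennequin surface, with no further condition on the reductions. For the whole class of alternating links we have the following implication:

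\begin{corollary}
If the Murasugi--Przytycki conjecture is true, then every non-split alternating link has a minimal string Bennequin surface, and the projection surface of any of its alternating diagrams is isotopic to one.
\end{corollary}

\end{document}
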